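\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\traceE}{\mathcal{T}_E}
\newcommand{\trac}{\mathring{\mathcal{T}}_E}
\newcommand{\Nnat}{N_{\natural}}
\newcommand{\om}{\omega}
\newcommand{\fun}{\varphi}
\newcommand{\vep}{\vec{p}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\ux}{\underline{x}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Sharpened Nuclearity Condition for Massless Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
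\maketitle

\begin{abstract}
We give an elementary proof of Dybalski's theorem that the massless scalar free field satisfies the sharpened nuclearity condition $\Nnat$ in $s\geq 3$ space dimensions. The dependence of the nuclear norms on the positions of the measurement regions is controlled by a single explicit correlation function.
\end{abstract}

\section{Introduction}

Phase space conditions express the expectation that only few states of limited energy can be told apart in a bounded region \cite{HS,BW,BP}. In \cite{Dyb1} Dybalski introduced a refinement, Condition~$\Nnat$, which compares measurements in many distant regions. He showed that it forces the energetically accessible vacuum to be unique, and he established it for the massive free field. He treated the massless field, whose states of bounded energy may contain any number of particles, in \cite{Dyb2} (see also \cite{Dyb3}). The purpose of this note is to give a simpler proof of the latter result.

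We first fix the setting. Let $\hil$ be the Hilbert space of the theory, $\om_0=(\Omega|\,\cdot\,\Omega)$ the vacuum state and $U(x)$, $x\in\real^{s+1}$, the translation operators. We write $A(x)=U(x)AU(x)^*$ and $\alpha_x^*\fun(A)=\fun(A(x))$. Let $P_E$ be the spectral projection of the Hamiltonian for energies up to $E$, and put
\[
\traceE=P_EB(\hil)_*P_E,\qquad \trac=\{\,\fun-\fun(I)\om_0 \mid \fun\in\traceE\,\},
\]
both with the norm of $B(\hil)_*$. Thus $\trac$ consists of those $\fun\in\traceE$ for which $\fun(I)=0$. For a double cone $\mco$ with local algebra $\mfa(\mco)$, the object of interest is the restriction map
\[
\Pi_E:\trac\to\mfa(\mco)^*,\qquad \Pi_E(\fun)=\fun|_{\mfa(\mco)}.
\]
Each configuration $\ux=(x_1,\ldots,x_N)$ of points of $\real^{s+1}$ defines a norm on the bounded linear maps $\Pi:\trac\to\mfa(\mco)^*$,
\begin{equation}
\|\Pi\|_{\ux}=\sup_{\fun\in\trac,\ \|\fun\|\leq 1}\Big(\sum_{k=1}^N\|\Pi(\alpha_{x_k}^*\fun)\|^2\Big)^{1/2}. \label{Nnorm}
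\end{equation}
We denote by $\|\Pi\|_{p,\ux}$ the infimum of $(\sum_n\|\Pi_n\|_{\ux}^p)^{1/p}$ over all decompositions $\Pi=\sum_n\Pi_n$ into rank-one maps which converge in the norm of $\mfa(\mco)^*$ at each $\fun$. If it is finite, $\Pi$ is called $p$-nuclear with respect to $\|\cdot\|_{\ux}$. The criterion of \cite{Dyb1} reads as follows.

\begin{enumerate}
\item[] {\bf Condition} $\Nnat$. Let $0<p\leq 1$, $E\geq 0$ and a double cone $\mco$ be given. Then $\|\Pi_E\|_{p,\ux}<\infty$ for every $N$ and every $\ux$, and there is a constant $c_p$, independent of $N$, such that
\[
\limsup\|\Pi_E\|_{p,\ux}\leq c_p
\]
as all differences $x_k-x_l$, $k\neq l$, go to spacelike infinity.
\end{enumerate}

In \cite{Dyb2} the map $\Pi_E$ is expanded along the eigenvectors of an auxiliary operator $T$, whose Schatten norms have to be estimated. These eigenvectors are not known explicitly, so the decay of their correlations must be extracted from their localization. This requires an operator bound for spatial translations, a damping identity based on locality, and an integration in the time direction (Lemmas 3.2--3.5 there).

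We avoid these steps by using the Taylor expansion in momentum space instead. Below the energy $E$, each resulting mode is a bounded multiple of one fixed function. Multiplication operators commute with translations, so only the correlations of this one function matter (Lemma~\ref{additivity}). They are given by an integral of the free two-point function (Lemma~\ref{decay}). The same expansion yields ordinary nuclearity, which we therefore need not assume.

Several ingredients are due to others. The Taylor expansion of normal ordered Weyl operators goes back to Bostelmann \cite{Bos0,Bos1}; see also \cite[Sect.~7.3]{BDM}. Its coefficient functionals are written as multiple commutators following \cite{Bos0,Dyb1,Dyb2}. Lemma~\ref{energy} is a form of the energy bounds of Buchholz and Porrmann \cite{BP}. The idea of isolating one annihilation operator in each monomial, and of bounding the sum of its translates by the energy, is taken from \cite{Dyb1,Dyb2}, where it is traced to \cite{Buch}. Our contribution is the reduction to a single correlation function. We prove everything we use, except for textbook facts about Fock space \cite[Sect.~X.7]{RS2} and von Neumann algebras, and the formula for the Poisson kernel.

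\section{Massless Scalar Free Field Theory}

Throughout, $s\geq 3$ and $\hil$ is the symmetric Fock space over $L^2=L^2(\real^s,d^sp)$. Scalar products are antilinear in the first argument. With $\om(\vep)=|\vep|$, the operator $U(x)$ is the second quantization of the operator $U_1(x)$ of multiplication by $e^{i(\om x^0-\vep\vx)}$. We set
\[
\phi(f)=a^*(f)+a(f),\qquad W(f)=e^{i\phi(f)},\qquad \sigma(f,h)=2\,\mathrm{Im}\lan f|h\ran .
\]
Between vectors $\Phi,\Psi$ of finite particle number, the canonical commutation relations give
\begin{align}
[\phi(h),W(f)]&=\sigma(f,h)W(f), \label{ccr}\\
(\Phi|W(f)\Psi)&=e^{-\frac12\|f\|^2}(e^{-ia(f)}\Phi|e^{ia(f)}\Psi). \label{normal}
\end{align}

Enlarging $\mco$ can only increase $\|\Pi_E\|_{p,\ux}$. We may therefore assume that the base of $\mco$ is the ball $\mco_r\subset\real^s$ of radius $r$ about the origin. Then $\mfa(\mco)=\{\,W(f)\mid f\in\LL\,\}''$, where
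\[
\LL=\{\,\om^{-1/2}\wt f_++i\om^{1/2}\wt f_- \mid f_\pm\in C_0^\infty(\mco_r)\text{ real}\,\}
\]
and $\wt v(\vep)=(2\pi)^{-s/2}\int d^sy\,e^{-i\vep\vy}v(\vy)$. (The closure of $\LL$, used in \cite{Dyb2}, generates the same algebra, because $W$ is strongly continuous.) Since $\trac=\{0\}$ for $E=0$, we fix $E>0$.

\begin{lemma}\label{energy}
Let $g_1,\ldots,g_N\in L^2$ lie in the domain of $\om^{-1/2}$, and suppose that $\sum_k|\lan\om^{-1/2}g_k|\psi\ran|^2\leq\lambda\|\psi\|^2$ for all $\psi\in L^2$. Then
\[
\sum_{k=1}^N\|a(g_k)P_E\Psi\|^2\leq\lambda E\|\Psi\|^2,\qquad \Psi\in\hil .
\]
\end{lemma}

\begin{proof}
The $n$-particle component $\Psi_n$ of $P_E\Psi$ is symmetric and vanishes for $|\vep_1|+\cdots+|\vep_n|>E$. We have
\begin{equation}
(a(g_k)\Psi_n)(\vep_2,\ldots,\vep_n)=\sqrt n\,\lan\om^{-1/2}g_k|\om^{1/2}\Psi_n(\,\cdot\,,\vep_2,\ldots,\vep_n)\ran. \label{annihilator}
\end{equation}
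Hence
\[
\sum_k\|a(g_k)\Psi_n\|^2\leq\lambda n\int|\vep_1|\,|\Psi_n|^2
=\lambda\int(|\vep_1|+\cdots+|\vep_n|)\,|\Psi_n|^2\leq\lambda E\|\Psi_n\|^2,
\]
and it remains to sum over $n$.
\end{proof}

Let $\Delta_E=\{|\vep|\leq E\}$, and extend functions on $\Delta_E$ by zero. We introduce
\begin{equation}
u=\om^{-1}e^{-\om/2},\qquad K=E^{1/2}e^{E/2}\|u\|, \label{u}
\end{equation}
noting that $u\in L^2$ because $s\geq 3$. For $m\in L^\infty(\Delta_E)$ we put
\[
b(m)=a(\om^{-1/2}m)P_E .
\]
Since $\|\om^{-1}m\|\leq e^{E/2}\|m\|_\infty\|u\|$, Lemma~\ref{energy} with $N=1$ yields
\begin{equation}
\|b(m)\|\leq K\|m\|_\infty. \label{bnorm}
\end{equation}
By (\ref{annihilator}), $b(m)$ maps into $P_E\hil$, and $a(f)P_E=b(\om^{1/2}f|_{\Delta_E})$ for $f\in\LL$. Next we expand the argument of this last operator.

\begin{lemma}\label{taylor}
There are a countable set $\Lambda$, vectors $h_j\in L^2$ and functions $m_j\in L^\infty(\Delta_E)$, $j\in\Lambda$, such that
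\begin{enumerate}
\item[(a)] the numbers $t_j=\|h_j\|\,\|m_j\|_\infty$ satisfy $\sum_jt_j^p<\infty$ for every $p>0$,
\item[(b)] $\om^{1/2}f|_{\Delta_E}=\sum_j\sigma(f,h_j)\,m_j$ in $L^\infty(\Delta_E)$ for every $f\in\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=r+1$ and choose a real $\chi\in C_0^\infty(\mco_R)$ equal to one on $\mco_r$. For a multi-index $\kappa\in\nat_0^s$ put $v_\kappa(\vy)=\chi(\vy)\,\vy^{\,\kappa}$. We take $\Lambda=\nat_0^s\times\{+,-\}$ and
\begin{align*}
h_{\kappa,+}&=\tfrac i2\,\om^{1/2}\wt v_\kappa, & m_{\kappa,+}&=(2\pi)^{-s/2}(-i\vep)^\kappa/\kappa!,\\
h_{\kappa,-}&=-\tfrac12\,\om^{-1/2}\wt v_\kappa, & m_{\kappa,-}&=i\om\, m_{\kappa,+}.
\end{align*}

(a) Let $c$ denote constants independent of $\kappa$. The functions $v_\kappa$ are supported in $\mco_R$ and obey $|v_\kappa|+|\nabla v_\kappa|\leq c(1+|\kappa|)R^{|\kappa|}\leq c(2R)^{|\kappa|}$. Moreover,
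\[
\|\om^{1/2}\wt v\|^2\leq\|v\|_2\|\nabla v\|_2,\qquad \|\om^{-1/2}\wt v\|^2\leq\|v\|_2^2+c\|v\|_1^2,
\]
where the second bound comes from splitting the integral at $|\vep|=1$. Thus $\|h_{\kappa,\pm}\|\leq c(2R)^{|\kappa|}$. As $\|m_{\kappa,\pm}\|_\infty\leq(1+E)E^{|\kappa|}/\kappa!$, we get
\[
\sum_jt_j^p\leq 2c^p(1+E)^p\bigg(\sum_{n=0}^\infty\frac{(2RE)^{np}}{(n!)^p}\bigg)^s<\infty .
\]

(b) The numbers $\lan\wt f_\pm|\om^{\mp1}\wt v_\kappa\ran$ are real, because $f_\pm$ and $v_\kappa$ are real and $\om$ is even. They drop out of the imaginary part, leaving
\[
\sigma(f,h_{\kappa,\pm})=\int d^sy\,f_\pm(\vy)v_\kappa(\vy)=\int d^sy\,f_\pm(\vy)\,\vy^{\,\kappa}.
\]
The claim now follows by expanding $e^{-i\vep\vy}$ in the two Fourier transforms in $\om^{1/2}f=\wt f_++i\om\wt f_-$. The series converges absolutely in $L^\infty(\Delta_E)$, since $|\sigma(f,h_j)|\,\|m_j\|_\infty\leq2\|f\|t_j$.
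\end{proof}

The rank-one maps will be labelled by the words $w=(j_1,\ldots,j_n)\in\Lambda^n$ of length $n\geq 1$. Writing $b_j=b(m_j)$, we assign to $w$ an operator and a functional on $B(\hil)$:
\begin{align}
M_w&=\sum_{l=0}^n\frac{i^n}{l!\,(n-l)!}\;b_{j_1}^*\cdots b_{j_l}^*\,b_{j_{l+1}}\cdots b_{j_n}, \label{M}\\
\tau_w(A)&=(\Omega|\,[\phi(h_{j_1}),[\ldots,[\phi(h_{j_n}),A]\ldots]]\,\Omega). \label{tau}
\end{align}
In (\ref{tau}) the commutators are to be multiplied out, with the fields to the left of $A$ acting on the left vector. So $\tau_w$ is a sum of $2^n$ normal functionals $\pm(\Phi|\,\cdot\,\Psi)$, where $\Phi$ and $\Psi$ arise from $\Omega$ by applying $l$ and $n-l$ of the fields, for some $l$. On vectors with fewer than $q$ particles, $\phi(h)$ is bounded by $2\sqrt q\,\|h\|$. Using $l!\,(n-l)!\leq n!$ for $\tau_w$ and (\ref{bnorm}) for $M_w$, we obtain
\begin{equation}
\|\tau_w\|\leq4^n\sqrt{n!}\,\prod_{\nu=1}^n\|h_{j_\nu}\|,\qquad
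\|M_w\|\leq\mu_w:=\frac{(2K)^n}{n!}\prod_{\nu=1}^n\|m_{j_\nu}\|_\infty. \label{bounds}
\end{equation}
The sum over the words of a given length factorizes. Hence Lemma~\ref{taylor}(a) gives, for every $p>0$,
\begin{equation}
\sum_w\|\tau_w\|^p\mu_w^p\ \leq\ c_p^p:=\sum_{n=1}^\infty\frac{1}{(n!)^{p/2}}\Big((8K)^p\sum_jt_j^p\Big)^n<\infty. \label{cp}
\end{equation}
The constant $c_p$ so defined depends only on $p$, $E$, $r$ and $s$.

\begin{proposition}\label{expansion}
For every $\fun\in\trac$ we have, with absolute convergence in $\mfa(\mco)^*$,
\[
\Pi_E(\fun)=\sum_w\fun(M_w)\,\tau_w|_{\mfa(\mco)}.
\]
\end{proposition}

\begin{proof}
By (\ref{bounds}) and (\ref{cp}) with $p=1$, the series converges absolutely, and its sum is a normal functional. The operators $W(f)$, $f\in\LL$, span a $\sigma$-weakly dense $*$-subalgebra of $\mfa(\mco)$, so it suffices to compare the two sides on them.

Let $b=a(f)P_E$. The vectors of finite particle number in $P_E\hil$ are dense in this subspace, and $b$ is bounded and leaves it invariant. Therefore (\ref{normal}) implies
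\[
\fun(W(f))=e^{-\frac12\|f\|^2}\fun(e^{ib^*}e^{ib})
=e^{-\frac12\|f\|^2}\sum_{n=1}^\infty\sum_{l=0}^n\frac{i^n}{l!\,(n-l)!}\,\fun\big((b^*)^l\,b^{n-l}\big).
\]
The term $n=0$ is absent because $\fun(I)=0$. By Lemma~\ref{taylor} and (\ref{bnorm}), $b=\sum_j\sigma(f,h_j)b_j$, with real coefficients and absolute convergence in norm. We may thus insert this series and rearrange. The coefficient of $\fun(M_w)$ is
\[
e^{-\frac12\|f\|^2}\prod_{\nu=1}^n\sigma(f,h_{j_\nu}),
\]
which equals $\tau_w(W(f))$ by (\ref{ccr}) and $\om_0(W(f))=e^{-\frac12\|f\|^2}$.
\end{proof}

\section{Verification of Condition $\Nnat$}

It remains to estimate the terms of this expansion in the norms (\ref{Nnorm}). With $u$ as in (\ref{u}), we define
\[
D(x)=\frac{\lan u|U_1(x)u\ran}{\|u\|^2},\qquad
\gamma(\ux)=1+(N-1)\max_{k\neq l}|D(x_k-x_l)|,
\]
where $\gamma(\ux)=1$ if $N=1$. The following lemma is the central step. It shows that this one quantity controls all the operators $b(m)$ at once.

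\begin{lemma}\label{additivity}
For all $m\in L^\infty(\Delta_E)$, $\Psi\in\hil$ and $\ux$,
\[
\sum_{k=1}^N\|b(m)(x_k)\Psi\|^2\leq\gamma(\ux)\,K^2\|m\|_\infty^2\|\Psi\|^2 .
\]
\end{lemma}

\begin{proof}
Put $u_k=U_1(x_k)u$. For $z\in\mathbb{C}^N$, the inequality $2|z_kz_l|\leq|z_k|^2+|z_l|^2$ gives
\[
\Big\|\sum_kz_ku_k\Big\|^2\leq\|u\|^2\sum_{k,l}|z_kz_l|\,|D(x_l-x_k)|\leq\gamma(\ux)\|u\|^2\sum_k|z_k|^2 .
\]
The adjoint of the map $z\mapsto\sum_kz_ku_k$ has the same norm, so
\[
\sum_k|\lan u_k|\psi\ran|^2\leq\gamma(\ux)\|u\|^2\|\psi\|^2,\qquad\psi\in L^2 .
\]
Now $b(m)(x_k)=a(g_k)P_E$ with $g_k=U_1(x_k)\om^{-1/2}m$. As $U_1(x_k)$ is a multiplication operator, $\om^{-1/2}g_k=e^{\om/2}m\,u_k$. Consequently
\[
\sum_k|\lan\om^{-1/2}g_k|\psi\ran|^2=\sum_k|\lan u_k|e^{\om/2}\overline m\,\psi\ran|^2
\leq\gamma(\ux)\|u\|^2e^E\|m\|_\infty^2\|\psi\|^2,
\]
and Lemma~\ref{energy} applies.
\end{proof}

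The decay of $D$ can be read off from an explicit formula.

\begin{lemma}\label{decay}
We have $D(x)\to0$ as $|\vx|+|x^0|\to\infty$. Moreover, with a constant $C_s$ depending only on $s$,
\[
|D(x)|\leq C_s\big(1+\big||\vx|-|x^0|\big|\big)^{-(s-2)},\qquad x\in\real^{s+1}.
\]
\end{lemma}

\begin{proof}
For $z>0$ the Poisson kernel formula \cite[Ch.~I, Thm.~1.14]{SW} states that $\int d^sp\,e^{-z\om-i\vep\vx}$ is a constant multiple of $z(z^2+|\vx|^2)^{-(s+1)/2}$. Integration from $z$ to $\infty$ gives the familiar two-point function
\[
\int d^sp\;\om^{-1}e^{-z\om-i\vep\vx}=d_s\,(z^2+|\vx|^2)^{-(s-1)/2},
\]
with a constant $d_s>0$. Both sides are analytic for $\mathrm{Re}\,z>0$, where $z^2+|\vx|^2$ avoids $(-\infty,0]$, so the identity holds in this half-plane.

We set $z=\beta-ix^0$ and integrate over $\beta\geq1$, using $u^2=\int_1^\infty d\beta\,\om^{-1}e^{-\beta\om}$. With $\rho_\pm=|\vx|\pm|x^0|$, the factorization $z^2+|\vx|^2=(z+i|\vx|)(z-i|\vx|)$ leads to
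\[
|D(x)|\leq\frac{d_s}{\|u\|^2}\int_1^\infty\frac{d\beta}{\big[(\beta^2+\rho_+^2)(\beta^2+\rho_-^2)\big]^{(s-1)/4}} .
\]
Since $\rho_+\geq|\rho_-|$, the integrand is at most $2^{(s-1)/2}(\beta+|\rho_-|)^{-(s-1)}$, which gives the stated bound. The integrand is also dominated by the integrable function $\beta^{-(s-1)}$, and it tends to zero as $\rho_+\to\infty$. This gives the first claim.
\end{proof}

We now pass from single annihilation operators to the operators $M_w$.

\begin{proposition}\label{monomials}
For every word $w$, every $\ux$ and every $\fun\in B(\hil)_*$ with $\|\fun\|\leq1$,
\[
\Big(\sum_{k=1}^N|\fun(M_w(x_k))|^2\Big)^{1/2}\leq\gamma(\ux)^{1/2}\mu_w .
\]
\end{proposition}

\begin{proof}
The left-hand side is a continuous seminorm in $\fun$. By the singular value decomposition we may assume that $\fun=(\Phi|\,\cdot\,\Psi)$ with unit vectors $\Phi$, $\Psi$. For $B\in B(\hil)$, Lemma~\ref{additivity} yields
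\[
\sum_k|(\Phi|(Bb_j)(x_k)\Psi)|^2\leq\|B\|^2\sum_k\|b_j(x_k)\Psi\|^2\leq\gamma(\ux)\|B\|^2K^2\|m_j\|_\infty^2 .
\]
Interchanging $\Phi$ and $\Psi$ gives the same bound for $b_j^*B$. Since $n\geq1$, every monomial in (\ref{M}) has one of these two forms, with $B$ the product of the remaining $n-1$ factors. We estimate $\|B\|$ by (\ref{bnorm}). Each monomial then contributes at most $\gamma(\ux)^{1/2}K^n\prod_\nu\|m_{j_\nu}\|_\infty$. The moduli of the coefficients in (\ref{M}) add up to $2^n/n!$, so the triangle inequality completes the proof.
\end{proof}

\begin{theorem}\label{main}
The massless scalar free field in $s\geq3$ space dimensions satisfies Condition~$\Nnat$. More precisely, for all $0<p\leq1$, $N\in\nat$ and $\ux$,
\begin{equation}
\|\Pi_E\|_{p,\ux}\leq c_p\Big\{1+(N-1)\max_{k\neq l}|D(x_k-x_l)|\Big\}^{1/2}, \label{final}
\end{equation}
where $c_p$ is the constant defined in (\ref{cp}).
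\end{theorem}

\begin{proof}
Proposition~\ref{expansion} decomposes $\Pi_E$ into the maps $\Pi_w(\fun)=\fun(M_w)\tau_w|_{\mfa(\mco)}$, which have rank at most one. Proposition~\ref{monomials} shows that $\|\Pi_w\|_{\ux}\leq\gamma(\ux)^{1/2}\|\tau_w\|\mu_w$. Summing the $p$-th powers by means of (\ref{cp}) gives (\ref{final}). In particular, $\Pi_E$ is $p$-nuclear with respect to each norm $\|\cdot\|_{\ux}$.

For fixed $N$, Lemma~\ref{decay} shows that the bracket in (\ref{final}) tends to one as all differences $x_k-x_l$, $k\neq l$, go to infinity. Hence $\limsup\|\Pi_E\|_{p,\ux}\leq c_p$, and $c_p$ does not depend on $N$.
\end{proof}

\section{Conclusions}

The argument also recovers the quantitative estimate of \cite{Dyb2}, in a slightly stronger form. Let $\delta(\ux)=\min_{k\neq l}(|\vx_k-\vx_l|-|x_k^0-x_l^0|)$. If $\delta(\ux)\geq0$, then (\ref{final}) and Lemma~\ref{decay} give
\[
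\|\Pi_E\|_{p,\ux}\leq c_p\bigg\{1+\frac{C_s(N-1)}{(1+\delta(\ux))^{s-2}}\bigg\}^{1/2},
\]
whereas the exponent obtained in \cite{Dyb2} is $s-2-\varepsilon$ for arbitrary $\varepsilon>0$. Furthermore, the separations need not be spacelike: the bound on the $\limsup$ holds when the differences $x_k-x_l$ go to infinity in any direction.

The localization of the observables was used only in Lemma~\ref{taylor}. The assumption $s\geq3$ entered through the square integrability of $\om^{-1}$ near zero. It cannot be relaxed to $s=2$, where even ordinary nuclearity of $\Pi_E$ fails \cite{BP}.

\begin{thebibliography}{99}

\bibitem{Bos0} H.~Bostelmann, \emph{Lokale Algebren und Operatorprodukte am Punkt}, PhD thesis, Universit\"at G\"ottingen (2000).

\bibitem{Bos1} H.~Bostelmann, Phase space properties and the short distance structure in quantum field theory, J. Math. Phys. \textbf{46}, 052301 (2005), arXiv:math-ph/0409070.

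\bibitem{BDM} H.~Bostelmann, C.~D'Antoni and G.~Morsella, On dilation symmetries arising from scaling limits, Commun. Math. Phys. \textbf{294}, 21--60 (2010), arXiv:0812.4762.

\bibitem{Buch} D.~Buchholz, Harmonic analysis of local operators, Commun. Math. Phys. \textbf{129}, 631--641 (1990).

\bibitem{BP} D.~Buchholz and M.~Porrmann, How small is the phase space in quantum field theory?, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{52}, 237--257 (1990).

\bibitem{BW} D.~Buchholz and E.~H.~Wichmann, Causal independence and the energy-level density of states in local quantum field theory, Commun. Math. Phys. \textbf{106}, 321--344 (1986).

\bibitem{Dyb1} W.~Dybalski, A sharpened nuclearity condition and the uniqueness of the vacuum in QFT, Commun. Math. Phys. \textbf{283}, 523--542 (2008), arXiv:0706.4049.

\bibitem{Dyb2} W.~Dybalski, A sharpened nuclearity condition for massless fields, Lett. Math. Phys. \textbf{84}, 217--230 (2008), arXiv:0803.1468.

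\bibitem{Dyb3} W.~Dybalski, \emph{Spectral Theory of Automorphism Groups and Particle Structures in Quantum Field Theory}, PhD thesis, Universit\"at G\"ottingen (2008), arXiv:0901.3127.

\bibitem{HS} R.~Haag and J.~A.~Swieca, When does a quantum field theory describe particles?, Commun. Math. Phys. \textbf{1}, 308--320 (1965).

\bibitem{RS2} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press (1975).

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press (1971).

\end{thebibliography}

\end{document}
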